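\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{D}_{\mathrm{KL}}}
\newcommand{\risk}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Minimax Optimality of Score-based Diffusion Models:\\ A Short Proof by Adding One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
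We give a short proof of the theorem of Zhang, Yin, Liang and Liu that diffusion models are nearly minimax optimal without a lower bound on the data density. To estimate the score of $p_t=p_0*\mathcal N(0,tI_d)$ from $n$ samples, we use Gaussian kernel weights and add one to their sum. A symmetry argument and one integration by parts bound the mean square error by $\frac{12d}{t}\int\min\{p_t,\,n^{-1}(2\pi t)^{-d/2}\}$, for every distribution $p_0$ and every $t>0$. The argument needs no concentration inequality and no separate treatment of low-density regions. For $\sigma_0$-sub-Gaussian $p_0$ the bound is $O\big((\log n)^{d/2}n^{-1}t^{-\frac{d+2}{2}}(t^{d/2}+\sigma_0^d)\big)$. If $p_0$ also has Sobolev smoothness $\beta\le2$, the diffusion model driven by the same estimator has total variation error $O\big((\log n)^{d/4}n^{-\frac{\beta}{2\beta+d}}\big)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

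A score-based diffusion model produces samples by running a noising process backward in time \citep{ho2020,song2021sde}. The backward drift is the score $s_t=\nabla\log p_t$ of the noised data distribution, and it has to be learned from $n$ observations. \citet{oko2023} studied the minimax optimality of this procedure for densities bounded below on a cube. \citet{zhang2024} removed the lower bound: sub-Gaussian tails suffice for estimating the score, and smoothness is needed only to control the effect of stopping early.

Most of their proof deals with one difficulty. A kernel estimate of the score is a ratio, and its random denominator can be small. This suggests a question:

\medskip
\noindent\textit{Can the score error be bounded by a single computation that is valid at every point, whatever the size of the density there?}
\medskip

The earlier proofs that we know handle the denominator in one of two ways.

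\medskip
\noindent\textbf{Thresholding and concentration.}
The estimator is switched off where the estimated density is small. In the high-density region, one shows that the denominator is close to its mean with high probability. The exceptional event and the low-density region then need arguments of their own. In \citet{zhang2024} there are three regions, and the tools include kernels of order $\log n$, Bernstein's inequality, a local maximal function, high moments of the score, and R\'enyi entropies.

\medskip
\noindent\textbf{Comparison with the Hellinger distance.}
The denominator is clipped from below, and the score error is compared with a Hellinger distance \citep{wibisono2024,fu2025}. The comparison is a substantial theorem of empirical Bayes theory \citep{jiang2009,saha2020}. After invoking it, one must still estimate the Hellinger distance and the bias due to clipping.

\medskip
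We answer the question affirmatively, using neither device.

\subsection{Main Contributions}

We work under the assumptions of \citet{zhang2024}, stated precisely in Section~\ref{sec:assumptions}.
\begin{itemize}
\item[\textbf{A1}] $p_0$ has sub-Gaussian tails, with parameter $\sigma_0$.
\item[\textbf{A2}] $p_0$ has a density of Sobolev smoothness $\beta\in(0,2]$.
\end{itemize}

\begin{theorem}[Informal; see Theorems~\ref{thm:score} and~\ref{thm:tv}]
One score estimator has all of the following properties. Under \textup{\textbf{A1}}, its mean square error is $O((\log n)^{d/2}n^{-1}t^{-\frac{d+2}{2}}(t^{d/2}+\sigma_0^d))$ for every $t>0$. The resulting diffusion model, stopped at $t_0=n^{-C}$ for any $C>0$, is within $O((\log n)^{d/4}n^{-1/2}t_0^{-d/4})$ of $p_{t_0}$ in expected total variation. Under \textup{\textbf{A1}} and \textup{\textbf{A2}}, with $t_0=n^{-\frac{2}{2\beta+d}}$, it is within $O((\log n)^{d/4}n^{-\frac{\beta}{2\beta+d}})$ of $p_0$.
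\end{theorem}

Let $Z_1,\dots,Z_n$ be i.i.d.\ from $p_0$, and let $\phi_t$ be the density of $\mathcal N(0,tI_d)$. The estimator is
\begin{equation}\label{eq:estimator}
\hat s_t(x):=\frac{\nabla\hat p_t(x)}{\hat p_t(x)+\rho_t},\qquad
\hat p_t(x):=\frac1n\sum_{i=1}^n\phi_t(x-Z_i),\qquad
\rho_t:=\frac{\phi_t(0)}{n}=\frac{1}{n(2\pi t)^{d/2}}.
\end{equation}
Adding $\rho_t$ amounts to counting the query point $x$ as one more observation. Our main step is the following inequality, in which $\lambda:=p_t/\rho_t$. It holds for every $p_0$ and at every $x$:
\begin{equation}\label{eq:key}
p_t\,\E\|\hat s_t-s_t\|^2\;\le\;12\rho_t\left[\Delta\log(1+\lambda)+\frac dt\cdot\frac{\lambda}{1+\lambda}\right].
\end{equation}
The Laplacian integrates to zero, and the remaining term involves no derivative of $p_t$. So we never have to bound the size of the score where the density is low.

\subsection{Prior Works}

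The statements proved here are, apart from the logarithmic factors and the range of $t$, Theorem~1.1, Theorem~3.5, Corollary~3.7 and Theorem~3.8 of \citet{zhang2024}. Their threshold has the same order as $\rho_t$.

The closest estimators also use the Gaussian kernel, which makes $\hat p_t$ unbiased. \citet{wibisono2024} analyzed $\nabla\hat p_t/\max(\hat p_t,\varepsilon)$ for targets with smooth scores. \citet[Lemma~1]{fu2025} removed the smoothness condition and obtained the score bound with a factor $(\log n)^{d/2+3}$, for $t\gtrsim\sigma_0^2n^{-2/d}\log n$. The Hellinger comparison of \citet{jiang2009} was recently sharpened by \citet{chenwu2026}. \citet{cai2025} apply a smooth threshold to the Gaussian kernel estimator at level $\rho_t\log n$, and also control its Jacobian. \citet{yu2026} use a hard threshold at that level for heavy-tailed targets, and \citet{wucai2026} treat low-dimensional multimodal targets. For compactly supported densities that are bounded below, \citet{dou2024} obtain rates without logarithms. \citet{li2024} point out that a diffusion model driven by the unregularized score $\nabla\log\hat p_t$ essentially samples from a kernel density estimate. That observation gives another route to sampling bounds, but does not by itself give the score bound.

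Our ingredients are classical. Adding a constant to the denominator of a kernel score estimator is familiar in semiparametric statistics \citep{schick1987}, and adding exactly one observation is Laplace's rule. Inequality~\eqref{eq:loo} is a weighted form of the bound $\E[1/(1+\mathrm{Bin}(n-1,q))]\le1/(nq)$ used in nonparametric regression \citep[Lemma~4.1]{gyorfi2002}. The formulas~\eqref{eq:tweedie} are the first- and second-order Tweedie identities \citep{hatsell1971,efron2011}, and our integration by parts is a regularized form of Brown's identity \citep{brown1971}. What we have not found in earlier work is their combination into \eqref{eq:key}, and the resulting distribution-free bound.

The passage from score error to sampling error is not new. We follow \citet{zhang2024}, who use the Girsanov argument of \citet{song2021ml} and \citet{chen2023}. We include a compact proof of this step as well.

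\subsection{Organization}

Section~\ref{sec:background} defines the sampler, and Section~\ref{sec:results} states the results. Section~\ref{sec:overview} outlines the argument. Sections~\ref{sec:discussion} and~\ref{sec:conclusion} discuss its scope and conclude. The complete proofs are in Appendices~\ref{app:estimator}--\ref{app:tv}.

\section{Background}\label{sec:background}

\subsection{Forward and Backward Processes}

The forward process is $X_t=X_0+B_t$, where $X_0\sim p_0$ and $B$ is an independent standard Brownian motion in $\R^d$. For $t>0$, $X_t$ has the smooth positive density $p_t=p_0*\phi_t$, with score $s_t=\nabla\log p_t$. Given $0<t_0<T$, the reversed process $Y_r=X_{T-r}$ satisfies
\begin{equation}\label{eq:reverse}
\mathrm dY_r=s_{T-r}(Y_r)\dd r+\mathrm dW_r,\qquad Y_0\sim p_T,\qquad 0\le r\le T-t_0,
\end{equation}
where $W$ is a Brownian motion in the filtration of $Y$ \citep{anderson1982,haussmann1986}. We recall the proof in Appendix~\ref{app:girsanov}.

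\subsection{Sampling Method}

The sampler is Algorithm~1 of \citet{zhang2024}. Using randomness independent of the data, it solves
\begin{equation}\label{eq:sampler}
\mathrm d\widehat Y_r=\hat s_{T-r}(\widehat Y_r)\dd r+\mathrm dW_r,\qquad\widehat Y_0\sim\mathcal N(0,TI_d),
\end{equation}
and returns $\widehat Y_{T-t_0}$. We write $\hat q$ for the law of this output given the data. For $t\in[t_0,T]$, the denominator in \eqref{eq:estimator} is at least $\rho_T$, and the first two derivatives of $\hat p_t$ are uniformly bounded. Thus $\hat s_t$ is uniformly bounded and Lipschitz, and \eqref{eq:sampler} has a unique solution for each starting point and each continuous driving path.

\section{Main Results}\label{sec:results}

\subsection{Notation}

Throughout, $n\ge2$, $Z\sim p_0$, and $\|\cdot\|$ is the Euclidean norm. The gradient $\nabla$ and the Laplacian $\Delta$ act on $x$. We use $\mathcal F[f](\omega)=\int f(x)e^{-i\langle\omega,x\rangle}\dd x$ and $\TV(P,Q)=\sup_A|P(A)-Q(A)|$. The risk of the estimator \eqref{eq:estimator} is
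\[
\risk_t:=\E\int_{\R^d}\|\hat s_t(x)-s_t(x)\|^2p_t(x)\dd x.
\]
A constant $C_d$ depends only on $d$. Constants hidden by $\lesssim$ may depend on the fixed parameters $d,\sigma_0,\beta,L,T_1,T_2$, but not on $n$ or $t$.

\subsection{Assumptions}\label{sec:assumptions}

\begin{assumption}\label{as:subg}
For some $\sigma_0>0$ and all unit vectors $\theta$, we have $\E\exp(\langle\theta,Z\rangle^2/\sigma_0^2)\le2$.
\end{assumption}

Apply this to the coordinate vectors and use the convexity of the exponential. This gives the only consequence that we need:
\begin{equation}\label{eq:mgf}
\E\exp(\|Z\|^2/a)\le2,\qquad a:=d\sigma_0^2.
\end{equation}

\begin{assumption}\label{as:sobolev}
The distribution $p_0$ has a density, also written $p_0$. For some $\beta\in(0,2]$ and $L>0$, it satisfies $\int|\omega_j|^{2\beta}|\mathcal F[p_0](\omega)|^2\dd\omega\le(2\pi)^dL^2$ for $j=1,\dots,d$.
\end{assumption}

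The Sobolev class of \citet{zhang2024} imposes such a bound for every real multi-index of order $\beta$, so its members satisfy Assumption~\ref{as:sobolev}.

\subsection{Analysis of Score Estimation Error}

We begin with a bound that requires neither assumption.

\begin{proposition}\label{prop:free}
For every probability measure $p_0$ on $\R^d$ and every $t>0$,
\[
\risk_t\le\frac{12d}{t}\int\frac{\rho_t\,p_t(x)}{\rho_t+p_t(x)}\dd x\le\frac{12d}{t}\int\min\{p_t(x),\rho_t\}\dd x.
\]
\end{proposition}

\begin{theorem}\label{thm:score}
Under Assumption~\ref{as:subg}, for every $t>0$,
\[
\risk_t\le\frac{12e\,d}{nt}\left(1+\frac{d\sigma_0^2}{2t}\right)^{d/2}(\log 2n)^{d/2}
\le C_d\,(\log n)^{d/2}\,n^{-1}t^{-\frac{d+2}{2}}\big(t^{d/2}+\sigma_0^d\big).
\]
\end{theorem}

\begin{corollary}\label{cor:time}
Let Assumption~\ref{as:subg} hold, and let $t_0=n^{-T_1}$ and $T=n^{T_2}$ with $T_1,T_2>0$. Then
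\[
\int_{t_0}^T\risk_t\dd t\lesssim(\log n)^{d/2}\,n^{-1}t_0^{-d/2}.
\]
For any $\beta>0$, the choice $t_0=n^{-\frac{2}{2\beta+d}}$ makes the right side equal to $(\log n)^{d/2}n^{-\frac{2\beta}{2\beta+d}}$.
\end{corollary}

These three statements are proved in Appendix~\ref{app:score}.

\subsection{Analysis of Estimation Error for Diffusion Model}

\begin{theorem}\label{thm:tv}
Let Assumption~\ref{as:subg} hold, and run the sampler \eqref{eq:sampler} with the estimator \eqref{eq:estimator}.
\begin{enumerate}
\item If $t_0=n^{-T_1}$ and $T=n^{T_2}$ with $T_1,T_2>0$ and $T\ge nt_0^{d/2}$, then
\[
\E\,\TV(p_{t_0},\hat q)\lesssim(\log n)^{d/4}\,n^{-1/2}t_0^{-d/4}.
\]
\item If Assumption~\ref{as:sobolev} also holds, $t_0=n^{-\frac{2}{2\beta+d}}$ and $T=n^{\frac{2\beta}{2\beta+d}}$, then
\[
\E\,\TV(p_0,\hat q)\lesssim(\log n)^{d/4}\,n^{-\frac{\beta}{2\beta+d}}.
\]
\end{enumerate}
\end{theorem}

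The proof is in Appendix~\ref{app:tv}.

\begin{remark}
The theorems of \citet{zhang2024} assert the existence of an estimator built from $n$ samples of $p_0$. We prove them with \eqref{eq:estimator}, and we make no claim about their higher-order kernel estimator, which is applied to noised samples. As in their paper, minimax optimality refers to the classical rate $n^{-\beta/(2\beta+d)}$ for density estimation \citep{stone1982,tsybakov2009}. We do not reprove that lower bound.
\end{remark}

\section{Proof Overview}\label{sec:overview}

\subsection{Proof sketch of Theorem~\ref{thm:score}}

\noindent\textbf{Mean squared error at a point.}
At a fixed $x$, the estimator is a weighted average with total weight $D=1+\sum_iw_i$. The weights $w_i\in(0,1]$ are i.i.d., and $\E D=1+\lambda$. The added unit is at least as large as any one weight. By symmetry, $1/D$ therefore has expectation at most $1/\lambda$, even after conditioning on one observation. This lets us replace $D$ by its mean at the cost of a factor $12$, for small and large $\lambda$ alike (Lemma~\ref{lem:ratio}).

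\medskip
\noindent\textbf{Integration over space.}
The resulting bound has a bias term and a variance term. For the Gaussian kernel, both can be written using the first two derivatives of $\lambda$, and together they give the right side of \eqref{eq:key}. Integration removes the Laplacian. For sub-Gaussian data, what remains is bounded by a Gaussian integral.

\subsection{Proof sketch of Theorem~\ref{thm:tv}}

As in \citet{zhang2024}, there are three errors. Early stopping costs $t_0^{\beta/2}$ by Plancherel's theorem, up to a logarithmic factor. Using the estimated score costs $(\int_{t_0}^T\risk_t\dd t)^{1/2}$ by Girsanov's theorem. The Gaussian initialization costs $T^{-1/2}$. The stated values of $t_0$ and $T$ balance the three.

\section{Discussions}\label{sec:discussion}

\noindent\textbf{Heavier tails.}
Proposition~\ref{prop:free} applies unchanged to other tail conditions. Suppose that $\PP(\|Z\|>R)\le MR^{-k}$ for all $R>0$, and let $t\le1$. Then $\PP(\|X_t\|>R)\le M'R^{-k}$, where $M'$ depends only on $M,k,d$. Hence $\int\min\{p_t,\rho_t\}\le\rho_t(2R)^d+M'R^{-k}$. Taking $R=\rho_t^{-1/(k+d)}$ gives
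\[
\risk_t\le C(M,k,d)\,t^{-1}\big(nt^{d/2}\big)^{-\frac{k}{k+d}}.
\]
For $t\le 1$ this recovers the rate of \citet[Theorem~1]{yu2026}, in whose notation $k=\gamma+1$, without logarithmic factors or a smoothness assumption.

\medskip
\noindent\textbf{Tightness of the analysis.}
If $p_0$ is a point mass, then $\hat s_t-s_t=-s_t/(1+\lambda)$, and \eqref{eq:key} holds with equality when $12$ is replaced by $1$. In that case $\lambda\ge1$ on a ball of radius $\sqrt{2t\log n}$, so $\risk_t$ is at least of order $(\log n)^{d/2}/(nt)$. The logarithmic factor in Theorem~\ref{thm:score} therefore cannot be reduced for this estimator. We do not claim that it is necessary for every estimator.

\section{Conclusion}\label{sec:conclusion}

After one is added to the sum of the Gaussian kernel weights, the score error obeys a single pointwise inequality, and the derivatives in it disappear on integration. This gives the score bound of \citet{zhang2024} at all noise levels and with explicit constants. Their sampling theorem follows for the same estimator.

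\appendix

\section{Mean Squared Error of the Kernel Score Estimator}\label{app:estimator}

\begin{lemma}\label{lem:ratio}
Let $(w_i,u_i)_{i=1}^n$ be i.i.d.\ in $(0,1]\times\R^d$, with $\E[w_1\|u_1\|^2]<\infty$. Put
\[
\lambda=n\E w_1,\qquad s=\frac{\E[w_1u_1]}{\E w_1},\qquad v=n\E\big[w_1\|u_1-s\|^2\big],\qquad\hat s=\frac{\sum_iw_iu_i}{1+\sum_iw_i}.
\]
Then
\[
\E\|\hat s-s\|^2\le12\,\frac{\|s\|^2+v}{(1+\lambda)^2}.
\]
\end{lemma}

\begin{proof}
Let $D=1+\sum_iw_i$ and $\xi=\hat s-s$, so that $D\xi=-s+\sum_iw_i(u_i-s)$. The terms $w_i(u_i-s)$ are independent and centered, and $w_i^2\le w_i$. Hence
\begin{equation}\label{eq:var}
\E\big[D^2\|\xi\|^2\big]\le\|s\|^2+v.
\end{equation}
The Cauchy--Schwarz inequality with weights $1,w_1,\dots,w_n$, applied to the same expression, gives
\begin{equation}\label{eq:cs}
D\|\xi\|^2\le\|s\|^2+\sum_iw_i\|u_i-s\|^2.
\end{equation}

Write $\E_i$ for expectation conditional on $(w_i,u_i)$. The variable $D-w_i$ is independent of $(w_i,u_i)$, and $D-w_i\ge\sum_jw_j$ because $w_i\le1$. Therefore
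\begin{equation}\label{eq:loo}
\E_i\frac1D\le\E\frac{1}{D-w_i}=\frac n\lambda\,\E\frac{w_i}{D-w_i}\le\frac n\lambda\,\E\frac{w_i}{\sum_jw_j}=\frac1\lambda,
\end{equation}
where the last step is symmetry. Also $\E_iD\le2+\lambda$. So for every $i$,
\[
\E_i\frac{(D-\lambda)^2}{D}=\E_iD-2\lambda+\lambda^2\,\E_i\frac1D\le2.
\]
Multiply \eqref{eq:cs} by $(D-\lambda)^2/D$ and take expectations, conditioning on $(w_i,u_i)$ in the $i$th term. This gives
\begin{equation}\label{eq:dev}
\E\big[(D-\lambda)^2\|\xi\|^2\big]\le2\big(\|s\|^2+v\big).
\end{equation}
Finally, $D\ge1$ implies $1+\lambda\le2D+|D-\lambda|$, so $(1+\lambda)^2\le8D^2+2(D-\lambda)^2$. The claim follows from \eqref{eq:var} and \eqref{eq:dev}.
\end{proof}

\section{Proof of Estimation Error for Score Function}\label{app:score}

\subsection{Proof of Proposition~\ref{prop:free}}

Fix $t$ and $x$, and apply Lemma~\ref{lem:ratio} with
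\[
w_i=\exp\Big(-\frac{\|Z_i-x\|^2}{2t}\Big),\qquad u_i=\frac{Z_i-x}{t}.
\]
We have $\nabla w_i=w_iu_i$ and $\Delta w_i=w_i(\|u_i\|^2-d/t)$. Both are bounded, so the lemma applies and we may differentiate $\lambda=n\E w_1=p_t/\rho_t$ under the expectation. Since $v=n\E[w_1\|u_1\|^2]-\lambda\|s\|^2$, we find
\begin{equation}\label{eq:tweedie}
\nabla\lambda=\lambda s,\qquad v=\Delta\lambda+\frac dt\lambda-\lambda\|s\|^2.
\end{equation}
In particular $s=s_t(x)$. Also $\hat s=\hat s_t(x)$, because $\sum_iw_i=\hat p_t/\rho_t$. The lemma, together with $v\ge0$ and $\lambda/(1+\lambda)\le1$, now yields
\begin{align*}
\frac{p_t\,\E\|\hat s_t-s_t\|^2}{12\rho_t}
&\le\frac{\lambda\|s\|^2}{(1+\lambda)^2}+\frac{v}{1+\lambda}\\
&=\frac{\Delta\lambda}{1+\lambda}-\frac{\|\nabla\lambda\|^2}{(1+\lambda)^2}+\frac dt\cdot\frac{\lambda}{1+\lambda}
\;=\;\Delta\log(1+\lambda)+\frac dt\cdot\frac{\lambda}{1+\lambda}.
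\end{align*}
This is \eqref{eq:key}.

It remains to check that $f=\log(1+\lambda)$ satisfies $\int\Delta f=0$. We have $0\le f\le\lambda$, and the display shows that $-d\lambda/t\le\Delta f\le|\Delta\lambda|$. The functions $\lambda$ and $\Delta\lambda=\rho_t^{-1}p_0*\Delta\phi_t$ are integrable, so $f$ and $\Delta f$ are too. For a smooth compactly supported $\chi$ with $\chi(0)=1$,
\[
\int\Delta f\dd x=\lim_{R\to\infty}\int\chi(x/R)\,\Delta f(x)\dd x=\lim_{R\to\infty}R^{-2}\int(\Delta\chi)(x/R)\,f(x)\dd x=0.
\]
Integrating \eqref{eq:key} over $x$ proves the proposition.\qed

\subsection{Proof of Theorem~\ref{thm:score}}

By the triangle and Cauchy--Schwarz inequalities,
\[
\frac{\|x\|^2}{a+2t}\le\frac{\|Z\|^2}{a}+\frac{\|Z-x\|^2}{2t}.
\]
So \eqref{eq:mgf} gives $\lambda(x)\le2n\exp(-\|x\|^2/(a+2t))$. Let $\ell=\log2n\ge1$. Then $\min\{\lambda,1\}\le\lambda^{1/\ell}$ and $(2n)^{1/\ell}=e$, whence
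\[
\int\min\{p_t,\rho_t\}\dd x\le e\rho_t\int\exp\Big(-\frac{\|x\|^2}{(a+2t)\ell}\Big)\dd x=\frac en\Big(1+\frac{a}{2t}\Big)^{d/2}\ell^{d/2}.
\]
Substitute this in Proposition~\ref{prop:free}.\qed

\subsection{Proof of Corollary~\ref{cor:time}}

Integrating Theorem~\ref{thm:score} over $t$ gives
\[
\int_{t_0}^T\risk_t\dd t\le C_d\frac{(\log n)^{d/2}}{n}\Big(\log\frac{T}{t_0}+\frac{2\sigma_0^d}{d}\,t_0^{-d/2}\Big),
\]
and $\log(T/t_0)=(1+T_2/T_1)\log(1/t_0)\lesssim t_0^{-d/2}$.\qed

\section{Proof of Theorem~\ref{thm:tv}}\label{app:tv}

\subsection{Control of the error from early stopping}

\begin{lemma}\label{lem:stop}
Under Assumptions~\ref{as:subg} and~\ref{as:sobolev}, $\TV(p_0,p_t)\lesssim(\log n)^{d/4}t^{\beta/2}+n^{-1}$ for all $t>0$.
\end{lemma}

\begin{proof}
For $y\ge0$ we have $(1-e^{-y})^2\le\min\{1,y^2\}\le y^\beta$. Also $\|\omega\|^{2\beta}\le d^\beta\sum_j|\omega_j|^{2\beta}$. By Plancherel's theorem,
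\[
\|p_0-p_t\|_{L^2}^2=\frac1{(2\pi)^d}\int\big(1-e^{-t\|\omega\|^2/2}\big)^2\,|\mathcal F[p_0](\omega)|^2\dd\omega\le d^{\beta+1}L^2t^\beta.
\]
Take $R=\sqrt{a\log2n}$, so that $\PP(\|Z\|>R)\le1/n$ by \eqref{eq:mgf} and Markov's inequality. The Cauchy--Schwarz inequality on the ball of radius $R$ gives
\[
\TV(p_0,p_t)=\int(p_0-p_t)_+\dd x\le(2R)^{d/2}\|p_0-p_t\|_{L^2}+\frac1n.\qedhere
\]
\end{proof}

\subsection{Girsanov's Theorem}\label{app:girsanov}

We use Pinsker's inequality, $\TV\le\sqrt{\KL/2}$, and two textbook results \citep[Chapter~5]{legall2016} for a filtration $(\mathcal G_r)_{0\le r\le H}$.
\begin{itemize}
\item \emph{L\'evy's characterization.} A continuous martingale that starts at $0$ and has quadratic covariation $rI_d$ is a $(\mathcal G_r)$-Brownian motion.
\item \emph{Girsanov's theorem.} Let $W$ be a $(\mathcal G_r)$-Brownian motion under $\PP$, and let $h$ be bounded and progressively measurable. Then $\mathrm d\QQ=\exp(\int_0^H\langle h,\mathrm dW\rangle-\frac12\int_0^H\|h\|^2\dd r)\dd\PP$ defines a probability measure that agrees with $\PP$ on $\mathcal G_0$. Under $\QQ$, the process $W-\int_0^\cdot h\dd r$ is a $(\mathcal G_r)$-Brownian motion.
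\end{itemize}

\begin{lemma}\label{lem:girsanov}
Fix the data, and let $\mathcal E=\int_{t_0}^T\int\|\hat s_t-s_t\|^2p_t\dd x\dd t$. If $\E\|Z\|<\infty$, then
\[
\TV(p_{t_0},\hat q)\le\frac{\sqrt{\mathcal E}}{2}+\frac{\E\|Z\|}{2\sqrt T}.
\]
\end{lemma}

\begin{proof}
Let $H=T-t_0$, and let $(\mathcal G_r)$ be the filtration of $Y_r=X_{T-r}$.

\emph{Time reversal.} For $0<t'<t$, differentiating either factor in $p_t=p_{t'}*\phi_{t-t'}$ gives
\[
s_t(X_t)=\E\Big[\frac{X_{t'}-X_t}{t-t'}\,\Big|\,X_t\Big]=\E\big[s_{t'}(X_{t'})\,\big|\,X_t\big].
\]
Moreover, $\E\|s_t(X_t)\|\le\int\|\nabla\phi_t\|\le\sqrt{d/t}$. By the Markov property, it follows that $W_r:=Y_r-Y_0-\int_0^rs_{T-r'}(Y_{r'})\dd r'$ is a continuous martingale. Reversing time and adding a drift leave the quadratic covariation equal to $rI_d$. So $W$ is a Brownian motion, which proves \eqref{eq:reverse}.

\emph{Change of drift.} Let $\bar q$ be the output law of the sampler when it is started from $p_T$. Put
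\[
\delta_r=(\hat s_{T-r}-s_{T-r})(Y_r),\qquad\tau=H\wedge\inf\{r:\|\delta_r\|\ge k\},\qquad h_r=\delta_r\mathbf 1_{\{r<\tau\}}.
\]
Let $\bar Y$ solve the differential equation in \eqref{eq:sampler} with starting point $Y_0$ and driving path $W-\int_0^\cdot h\dd r$. By \eqref{eq:reverse}, $Y$ solves the same equation up to time $\tau$, so $\bar Y_H=Y_H$ on $\{\tau=H\}$. Under $\PP$ we have $Y_H\sim p_{t_0}$, and under Girsanov's measure $\QQ$ we have $\bar Y_H\sim\bar q$. Also
\[
\KL(\PP\,\|\,\QQ)=\frac12\,\E_{\PP}\int_0^H\|h_r\|^2\dd r\le\frac{\mathcal E}{2}.
\]
Pinsker's inequality gives $\TV(p_{t_0},\bar q)\le\PP(\tau<H)+\sqrt{\mathcal E}/2$. The first term tends to $0$ as $k\to\infty$, because $\delta$ has continuous paths on $[0,H]$.

\emph{Initialization.} The laws $\bar q$ and $\hat q$ are the images of $p_T$ and $\phi_T$ under one Markov kernel. Pinsker's inequality gives $\TV(\phi_T(\cdot-z),\phi_T)\le\|z\|/(2\sqrt T)$. Averaging over $z\sim p_0$, we get $\TV(\bar q,\hat q)\le\TV(p_T,\phi_T)\le\E\|Z\|/(2\sqrt T)$.
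\end{proof}

\subsection{Combining the bounds}

By \eqref{eq:mgf} and Jensen's inequality, $\E\|Z\|\le\sqrt a$. Average Lemma~\ref{lem:girsanov} over the data, and use Jensen's inequality and Corollary~\ref{cor:time}:
\[
\E\,\TV(p_{t_0},\hat q)\le\frac12\Big(\int_{t_0}^T\risk_t\dd t\Big)^{1/2}+\frac12\sqrt{\frac aT}\lesssim(\log n)^{d/4}n^{-1/2}t_0^{-d/4}+T^{-1/2}.
\]
Since $T\ge nt_0^{d/2}$, this proves part~1. In part~2 we have $T=nt_0^{d/2}$ and
\[
n^{-1/2}t_0^{-d/4}=t_0^{\beta/2}=n^{-\frac{\beta}{2\beta+d}}.
\]
So part~2 follows from part~1, Lemma~\ref{lem:stop} and the triangle inequality.\qed

\end{document}
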